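\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Commuting Dilations of Random Unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
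\subjclass[2020]{47A20, 46L07, 46L54, 60B20}
\keywords{Dilation constant; matrix range; strong convergence; free group factor}

\begin{abstract}
We prove that the commuting dilation constant of $d$ independent Haar distributed $N\times N$ unitaries converges almost surely as $N\to\infty$. The limit is the value of a positive interpolation problem in the free group factor. It equals $\sqrt{d/2}+O(1)$, and so it differs in general from the dilation constant of free Haar unitaries. We also show that the universal commuting dilation constant satisfies $C_d(C_d+1)\le 2d$. In particular $C_2\le(\sqrt{17}-1)/2<\pi/2$ and $C_3\le2$, while the constant of two free Haar unitaries is less than $1.482$.
\end{abstract}

\maketitle

\section{Background and statement of main results}

Let $A_1,\dots,A_d$ be bounded operators on a Hilbert space $H$. The \emph{commuting dilation constant} $c(A)$ is the infimum of those $c>0$ for which $A=(A_1,\dots,A_d)$ is a compression of a tuple of commuting normal operators of norm at most $c$. By \cite{DDSS}, it depends only on the matrix range $\cW(A)$, the set of images of $A$ under matrix valued unital completely positive (UCP) maps. Indeed,
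\[
c(A)=\inf\{c>0:\cW(A)\subseteq c\,\cW^{\min}(\overline{\bD}^d)\},
\]
where $\cW^{\min}(K)$ is the smallest matrix convex set with first level $K$.

Three instances of this constant have received particular attention. The first is the \emph{universal constant} $C_d$, the supremum of $c(A)$ over all $d$-tuples of contractions. One has $\sqrt d\le C_d\le\sqrt{2d}$ by \cite{PSS,Passer}. Pairs of $q$-commuting unitaries show that $C_2\ge 6-2\sqrt5>1.527$, and numerically that $C_2\gtrsim1.5438$ \cite{GSq}. Thompson \cite{Thompson} was the first to prove $C_2<2$, and he showed that $C_d^2\le 2d-\log d+O(1)$. The best upper bounds in few variables are $C_2\le\pi/2$ and $C_3\le2.0243$, due to Dhang and Mukherjee \cite{DM}.

The second is $H_d=c(\lambda)$, where $\lambda=(\lambda_1,\dots,\lambda_d)$ is the tuple of \emph{free Haar unitaries}, that is, the image of the generators $g_1,\dots,g_d$ of the free group $\bF_d$ under the left regular representation. It was shown in \cite[Theorems 3.9 and 3.10]{GPSS} that
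\begin{equation}\label{eq:free}
2\sqrt{1-1/d}\ \le\ H_d\ \le\ 2\sqrt{1-1/(2d)}.
\end{equation}
For $d=2$, the best upper bound has been the one inherited from $C_2$.

The third is the random variable $c(U^{(N)})$, where $U^{(N)}$ consists of $d$ independent Haar distributed $N\times N$ unitaries. Gerhold, Scherer and Shalit \cite{GSS} studied it numerically for $d=2$, and they put forward the hypothesis that it converges almost surely, with limit $\sqrt2$. Each fixed level of $\cW(U^{(N)})$ converges to the corresponding level of $\cW(\lambda)$ \cite{GSr}, and from this they deduced that
\begin{equation}\label{eq:liminf}
\liminf_{N\to\infty}c(U^{(N)})\ge H_d\qquad\text{almost surely.}
\end{equation}
The existence of the limit was left open. Levelwise convergence cannot decide it, since $c(U^{(N)})$ also involves levels that grow with $N$.

Our main result is that the limit exists for every $d$. To identify it, we require the UCP map that implements the dilation of $\lambda$ to take its values in the free group factor $L(\bF_d)$.

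\begin{definition}
Let $L_d$ be the infimum of those $c>0$ for which there is a UCP map $\Phi:C(\overline{\bD}^d)\to L(\bF_d)$ with $\Phi(z_i)=\lambda_i/c$ for $i=1,\dots,d$.
\end{definition}

The following is a combination of Theorems \ref{thm:limit} and \ref{thm:size}.

\begin{theorem}\label{thm:main}
For every $d\ge2$,
\[
\lim_{N\to\infty}c(U^{(N)})=L_d\qquad\text{almost surely.}
\]
Moreover, $L_d\ge d/\sqrt{2d-1}$, and $L_d=\sqrt{d/2}+O(1)$ as $d\to\infty$.
\end{theorem}

Comparison with \eqref{eq:free} shows that \eqref{eq:liminf} is strict for $d\ge7$. The convergence statement also holds for any matrix model that converges strongly to $\lambda$, for polynomials in the matrices, and for any convex body in place of the polydisc. It covers Gaussian matrices too, and in Proposition \ref{prop:gue} we address the questions about semicircular and Gaussian tuples raised in \cite[Section 2]{GSS}.

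For small $d$, we obtain estimates by comparing a unitary tuple with the tuple of its squares. These appear as Theorems \ref{thm:squares} and \ref{thm:pair}.

\begin{theorem}\label{thm:bounds}
For every $d$ we have $C_d(C_d+1)\le2d$. In particular, $C_3\le2$ and
\[
\sqrt2\le H_2\le L_2\le C_2\le\frac{\sqrt{17}-1}{2}<1.5616 .
\]
Furthermore, $H_2<1.482$, and hence $H_2<C_2$.
\end{theorem}

This improves each of the upper bounds on $C_d$ quoted above; for large $d$, note that it gives $C_d^2\le2d-\sqrt d$. We stress that we settle the convergence asserted in the hypothesis of \cite{GSS}, but not the value $\sqrt2$. The exact values of $H_2$, $L_2$ and $C_2$ remain unknown.

\section{Dilation constants and decompositions}

Throughout, $K\subset\bR^m$ is a compact convex set with $0$ in its interior, and $t_1,\dots,t_m$ are the coordinate functions on $K$. For a self-adjoint tuple $X\in\cB(H)^m$, let $c_K(X)$ be the infimum of those $c>0$ for which $X$ is a compression of a commuting self-adjoint tuple with joint spectrum in $cK$. Passing to real and imaginary parts, we regard $c(A)$ as the case $K=\overline{\bD}^d\subset\bR^{2d}$, and in that case we omit the subscript. The norm of a tuple is the maximum of the norms of its entries.

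We need a version of $c_K$ that takes the ambient algebra into account.

\begin{definition}
Let $x$ be a self-adjoint $m$-tuple in a unital C*-algebra $\cB$. A \emph{decomposition} of $x$ in $\cB$ is a finite sum $x=\sum_jv_jp_j$ with $v_j\in K$ and $0\le p_j\in\cB$. Its \emph{mass} is $\|\sum_jp_j\|$. We write $c_K(x;\cB)$ for the infimum of the masses of all decompositions of $x$ in $\cB$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $\cB$ and $\cC$ be unital C*-algebras.
\begin{enumerate}
\item\label{it:lip} The function $c_K(\,\cdot\,;\cB)$ is subadditive and positively homogeneous. It is Lipschitz, with a constant $\kappa$ that depends only on $K$.
\item\label{it:pos} If $T:\cB\to\cC$ is unital and positive, then $c_K(T(x);\cC)\le c_K(x;\cB)$.
\item\label{it:map} If $\Phi:C(K)\to\cB$ is positive, then $c_K(\Phi(t);\cB)\le\|\Phi(1)\|$.
\item\label{it:ucp} $c_K(x;\cB)$ is the infimum of those $c>0$ for which some UCP map $C(K)\to\cB$ sends $t$ to $x/c$.
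\end{enumerate}
In particular, $c_K(X;\cB(H))=c_K(X)$ and $c(\lambda;L(\bF_d))=L_d$.
\end{lemma}

\begin{proof}
Decompositions may be added, multiplied by positive scalars, and pushed forward by $T$. This gives the first assertion of (\ref{it:lip}), as well as (\ref{it:pos}). Choose $\rho>0$ with $\pm\rho e_i\in K$ for all $i$. The decomposition
\[
x=\sum_i\big((\rho e_i)\rho^{-1}x_i^++(-\rho e_i)\rho^{-1}x_i^-\big)
\]
has mass at most $m\|x\|/\rho$. By subadditivity, we may take $\kappa=m/\rho$.

For (\ref{it:map}), let $(f_j)$ be a finite partition of unity on $K$, with $f_j$ supported within distance $\eps$ of a point $v_j\in K$. Then $\sum_jv_j\Phi(f_j)$ has mass $\|\Phi(1)\|$ and lies within $\eps\|\Phi(1)\|$ of $\Phi(t)$. Now apply (\ref{it:lip}) and let $\eps\to0$.

One inequality in (\ref{it:ucp}) follows from (\ref{it:map}). For the other, a decomposition of mass at most $c$ gives the UCP map
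\[
f\mapsto c^{-1}\sum_jf(v_j)p_j+f(0)\Big(1-c^{-1}\sum_jp_j\Big).
\]
The final assertions follow from (\ref{it:ucp}) and Stinespring's theorem.
\end{proof}

When the ambient algebra is $\cB(H)$, there is a familiar dual description (compare \cite{DDSS}). We include the argument for the reader's convenience. If $K=-K$, call a tuple $a$ of self-adjoint matrices \emph{admissible} if $\|\sum_it_ia_i\|\le1$ for all $t\in K$.

\begin{lemma}\label{lem:dual}
If $K=-K$, then $c_K(X)$ is the supremum of $\|\sum_ia_i\otimes X_i\|$ over all admissible tuples $a$ of all sizes.
\end{lemma}

\begin{proof}
The supremum is at most $c_K(X)$, since UCP maps are completely contractive. Suppose that $c$ exceeds the supremum, and that a matrix valued affine function $a_0-\sum_it_ia_i$ is positive on $K$. Then $a_0\ge0$, and the matrices $(a_0+\eps)^{-1/2}a_i(a_0+\eps)^{-1/2}$ form an admissible tuple for every $\eps>0$. It follows that $a_0\otimes I-c^{-1}\sum_ia_i\otimes X_i\ge0$. Thus $1\mapsto I$, $t_i\mapsto X_i/c$ is UCP on the affine functions, and Arveson's extension theorem extends it to $C(K)$.
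\end{proof}

For the polydisc, the lemma reads as follows. Given $a\in M_n^d$, put
\[
h_a(A)=\sum_{i=1}^d(a_i\otimes A_i+a_i^*\otimes A_i^*),
\]
and call $a$ admissible if $\|h_a(z)\|\le1$ for all $z\in\bT^d$. Then
\begin{equation}\label{eq:dual}
c(A)=\sup\{\|h_a(A)\|:a\text{ is admissible}\}.
\end{equation}
The use of Arveson's theorem is essential here. We shall see that \eqref{eq:dual} need not compute $c(\lambda;L(\bF_d))$.

\section{The limit}

Let $\cM$ be a von Neumann algebra with a faithful normal tracial state $\tau$, generated by a finite tuple $y$, and let $\cA=C^*(1,y)$. A sequence $Y^{(N)}$ of matrix tuples \emph{converges strongly} to $y$ if
\[
\operatorname{tr}f(Y^{(N)})\to\tau(f(y))\qquad\text{and}\qquad\|f(Y^{(N)})\|\to\|f(y)\|
\]
for every $*$-polynomial $f$, where $\operatorname{tr}$ is the normalized trace. Almost surely, $U^{(N)}$ converges strongly to $\lambda$ \cite{CM}, and a tuple of independent normalized GUE matrices converges strongly to a free semicircular tuple $s$ with $\tau(s_i^2)=1$ \cite{HT}.

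Convergence of norms will bound the dilation constants from above in terms of $\cA$. Convergence of traces will bound them from below in terms of $\cM$. The following property forces the two bounds to agree.

\begin{definition}
We say that $y$ is \emph{smoothable} if there are unital positive maps $T_n:\cM\to\cA$ such that $\|T_n(b)-b\|\to0$ for every $b\in\cA$.
\end{definition}

Recall two results of Haagerup \cite{Haagerup}. For $0<r<1$, the function $w\mapsto r^{|w|}$ is positive definite on $\bF_d$. Also, for all scalars $\alpha_w$,
\begin{equation}\label{eq:haagerup}
\Big\|\sum_{|w|=k}\alpha_w\lambda(w)\Big\|\le(k+1)\Big(\sum_{|w|=k}|\alpha_w|^2\Big)^{1/2}.
\end{equation}
The next lemma is a well known consequence of these facts and their semicircular analogues.

\begin{lemma}\label{lem:smooth}
The tuples $\lambda$ and $s$ are smoothable.
\end{lemma}

\begin{proof}
For $b\in L(\bF_d)$, let $b_k$ be the part of its Fourier series supported on words of length $k$. By positive definiteness, there is a normal UCP map $T_r$ on $L(\bF_d)$ that multiplies $b_k$ by $r^k$. By \eqref{eq:haagerup}, $\|b_k\|\le(k+1)\|b\|$. Hence $T_r(b)=\sum_kr^kb_k$ converges in norm and lies in $\cA$. As $r\to1$, we have $T_r(b)\to b$ in norm for polynomials $b$, and therefore for all $b\in\cA$.

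For $s$, let $b_k$ be the component of $b$ in the $k$-particle subspace of the full Fock space, which is a polynomial in $s$. Let $T_r$ be the second quantization of $rI$, a UCP map that multiplies $b_k$ by $r^k$ \cite{BKS}. Bo\.zejko's inequality $\|b_k\|\le(k+1)\|b_k\|_2$ \cite{Bozejko} now replaces \eqref{eq:haagerup}, and the same argument applies.
\end{proof}

\begin{theorem}\label{thm:limit}
Suppose that $Y^{(N)}$ converges strongly to a smoothable tuple $y$. Then for every $K$ and every $m$-tuple $f$ of self-adjoint $*$-polynomials,
\[
\lim_{N\to\infty}c_K\big(f(Y^{(N)})\big)=c_K(f(y);\cM)=c_K(f(y);\cA).
\]
In particular, $c(U^{(N)})\to L_d$ almost surely.
\end{theorem}

\begin{proof}
Write $x=f(y)$ and $X^{(N)}=f(Y^{(N)})$. We prove that
\begin{equation}\label{eq:chain}
\limsup_Nc_K(X^{(N)})\le c_K(x;\cA)\le c_K(x;\cM)\le\liminf_Nc_K(X^{(N)}).
\end{equation}

For the first inequality, let $x=\sum_jv_jp_j$ be a decomposition in $\cA$ of mass less than $c$, and let $\eps>0$. Approximating each $p_j^{1/2}$, we find $*$-polynomials $q_j$ with
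\[
\Big\|\sum_jq_j(y)^*q_j(y)\Big\|<c,\qquad
\Big\|f(y)-\sum_jv_jq_j(y)^*q_j(y)\Big\|<\eps .
\]
For large $N$, the same inequalities hold with $Y^{(N)}$ in place of $y$. Lemma \ref{lem:basic}(\ref{it:lip}) then gives $c_K(X^{(N)})\le c+\kappa\eps$.

The second inequality follows from parts (\ref{it:lip}) and (\ref{it:pos}) of Lemma \ref{lem:basic}:
\[
c_K(x;\cA)=\lim_nc_K(T_n(x);\cA)\le c_K(x;\cM).
\]

For the third, fix $\eps>0$ and a polytope $P$ with $P\subseteq K\subseteq(1+\eps)P$. In every algebra, $c_K\le c_P\le(1+\eps)c_K$. Let $v_1,\dots,v_l$ be the vertices of $P$. Any decomposition over $P$ can be rewritten using only the vertices, without changing its mass. So we may choose decompositions
\[
X^{(N)}=\sum_{j=1}^lv_jp_j^{(N)}
\]
of mass at most $c_P(X^{(N)})+1/N$. These masses are bounded, because $\|X^{(N)}\|$ is bounded.

Choose a free ultrafilter along which $c_P(X^{(N)})$ tends to its limit inferior, and let $\cN$ be the corresponding tracial ultraproduct of the matrix algebras. By convergence of traces, $y\mapsto(Y^{(N)})_N$ extends to a trace preserving embedding $\cM\subseteq\cN$. The sequences $(p_j^{(N)})_N$ define a decomposition of $x$ in $\cN$ of mass at most $\liminf_Nc_P(X^{(N)})$. Applying the trace preserving conditional expectation $\cN\to\cM$, we obtain
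\[
c_K(x;\cM)\le\liminf_Nc_P(X^{(N)})\le(1+\eps)\liminf_Nc_K(X^{(N)}).
\]
This proves \eqref{eq:chain}. The last assertion follows from Lemmas \ref{lem:basic} and \ref{lem:smooth}.
\end{proof}

We now estimate the limit. The lower bound comes from pairing $\lambda$ with itself under the trace. The same number appears in \cite[Corollary 3.8]{GPSS} as the cost of dilating arbitrary unitaries to free ones.

\begin{theorem}\label{thm:size}
There is an absolute constant $C$ such that for all $d\ge2$,
\[
\frac d{\sqrt{2d-1}}\le L_d\le\frac d{\sqrt{2d-1}}+C .
\]
\end{theorem}

\begin{proof}
Put $q=2d-1$. For $z\in\bT^d$, let $\gamma_z$ be the automorphism of $L(\bF_d)$ with $\gamma_z(\lambda_i)=z_i\lambda_i$. Kesten's theorem \cite{Kesten} states that $\|\sum_i(\lambda_i+\lambda_i^*)\|=2\sqrt q$. By applying $\gamma_z$ and taking convex combinations, we get $\|\sum_i(v_i\lambda_i^*+\bar v_i\lambda_i)\|\le2\sqrt q$ for all $v\in\overline{\bD}^d$. If $\lambda=\sum_jv_jp_j$ is a decomposition in $L(\bF_d)$, then
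\[
2d=\sum_j\tau\Big(p_j\sum_i(v_{j,i}\lambda_i^*+\bar v_{j,i}\lambda_i)\Big)\le2\sqrt q\,\Big\|\sum_jp_j\Big\|.
\]
This is the lower bound.

For the upper bound, recall that the Harish-Chandra function
\[
\Xi(w)=\Big(1+\frac{q-1}{q+1}|w|\Big)q^{-|w|/2}
\]
is positive definite on $\bF_d$ \cite{FTP}. Hence so is $\varphi(w)=r^{|w|}\Xi(w)$, where we take $r=1-d^{-1/2}$. There are at most $2q^k$ reduced words of length $k$, and on each of them $0\le\varphi\le(k+1)r^kq^{-k/2}$. By \eqref{eq:haagerup}, the series
\[
p=\sum_{k\ge0}\sum_{|w|=k}\varphi(w)\lambda(w)
\]
converges in norm, and $p\ge0$ since $\varphi$ is positive definite. Define a positive map by
\[
\Phi(f)=\int_{\bT^d}f(z)\gamma_{\bar z}(p)\,dz ,
\]
where $dz$ is normalized Haar measure. If $\ab:\bF_d\to\bZ^d$ is the abelianization map, then
\[
\Phi(1)=\sum_{\ab(w)=0}\varphi(w)\lambda(w),\qquad
\Phi(z_i)=\sum_{\ab(w)=e_i}\varphi(w)\lambda(w).
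\]
The words of length at most $2$ contribute $1$ and $\theta\lambda_i$ respectively, where $\theta=r\sqrt q/d$.

We claim that the longer words contribute little. In a word of length $k=2j$ with $\ab(w)=0$, the letters can be matched in mutually inverse pairs. There are therefore at most $(2j-1)!!\,(2d)^j\le(2dk)^j$ such words. In a word of length $k=2j+1$ with $\ab(w)=e_i$, the same is true after one letter $g_i$ is set aside, so there are at most $k(2dk)^j$ of these. Since $q\ge d$ and $q^2\ge2d^2$, both counts are at most $q^k(k/d)^{\lceil k/2\rceil}$. By \eqref{eq:haagerup}, the norms of $\Phi(1)-1$ and $\Phi(z_i)-\theta\lambda_i$ are at most
\[
\delta:=\sum_{k\ge3}(k+1)^2r^k\min\big\{2,(k/d)^{\lceil k/2\rceil}\big\}^{1/2}.
\]
For $3\le k\le d/2$, the $k$th term is at most $(k+1)^2(k/d)2^{1-k/4}$. The remaining terms add up to at most
\[
\sqrt2\,r^{d/4}\sum_{k\ge0}(k+1)^2r^{k/2}=O\big(d^{3/2}e^{-\sqrt d/4}\big).
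\]
Thus $\delta=O(1/d)$.

It remains to correct the errors $b_i=\theta\lambda_i-\Phi(z_i)$. For this we need Passer's bound $\sqrt{2d}$ \cite{Passer} inside $L(\bF_d)$, which an explicit formula provides. Let $\mu=\sqrt{2d}\,\delta$ and $B(z)=\sum_i(\bar z_ib_i+z_ib_i^*)$, and define the positive map
\[
\Psi(f)=\frac1{2\mu}\int_{\bT^d}f(z)\big(\mu+B(z)\big)^2\,dz .
\]
Since $B(-z)^2=B(z)^2$, we have $\Psi(z_i)=b_i$. Also,
\[
\Psi(1)=\frac1{2\mu}\Big(\mu^2+\sum_i(b_ib_i^*+b_i^*b_i)\Big)\le\mu .
\]
The map $\Phi+\Psi$ sends $z_i$ to $\theta\lambda_i$, so Lemma \ref{lem:basic}(\ref{it:map}) gives $\theta L_d\le1+\delta+\mu$. Therefore
\[
L_d\le\frac d{\sqrt q}\big(1+O(d^{-1/2})\big)=\frac d{\sqrt q}+O(1).\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}. We turn to the self-adjoint case. By taking real parts of a dilation, one sees that $c(X)=c_{[-1,1]^d}(X)$ for every self-adjoint tuple $X$. Let $G^{(N)}$ be a $d$-tuple of independent normalized GUE matrices. In \cite[Section 2]{GSS}, experiments are reported which suggest that $c(G^{(N)}/2)\to1$, and a proof that $c(s/2)=1$ is asked for. The second statement always holds, by a standard estimate for creation operators (see \cite{HP}). The first depends on $d$.

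\begin{proposition}\label{prop:gue}
For every $d$ we have $c(s/2)=1$, and $c(G^{(N)}/2)$ converges almost surely to a constant. This constant equals $1$ when $d=2$, and it is at least $\sqrt d/4$ in general.
\end{proposition}

\begin{proof}
Write $s_i=\ell_i+\ell_i^*$, where the $\ell_i$ are isometries with orthogonal ranges. If $a$ is admissible for the cube, then averaging $(\sum_i\pm a_i)^2\le I$ over all signs gives $\sum_ia_i^2\le I$. Hence $\|\sum_ia_i\otimes\ell_i\|\le1$, and $c(s)\le2$ by Lemma \ref{lem:dual}. Equality holds because $\|s_i\|=2$.

By Theorem \ref{thm:limit}, $c(G^{(N)})$ converges almost surely to $c_{[-1,1]^d}(s;W^*(s))$. For $v\in[-1,1]^d$ we have $\|\sum_iv_is_i\|\le2\sqrt d$. So every decomposition $s=\sum_jv_jp_j$ in $W^*(s)$ satisfies
\[
d=\sum_j\tau\Big(p_j\sum_iv_{j,i}s_i\Big)\le2\sqrt d\,\Big\|\sum_jp_j\Big\|,
\]
which gives the lower bound.

When $d=2$, admissibility means that $a_1+a_2$ and $a_1-a_2$ are contractions. These dilate simultaneously to two self-adjoint unitary matrices, and any such pair is a direct sum of pairs of size at most $2$. In Lemma \ref{lem:dual} it therefore suffices to use the compact set of admissible pairs of size at most $2$. On this set the functions $a\mapsto\|\sum_ia_i\otimes G_i^{(N)}\|$ are almost surely uniformly Lipschitz. They converge pointwise to $\|\sum_ia_i\otimes s_i\|$, since strong convergence extends to matrix coefficients of fixed size. The convergence is thus uniform, and $c(G^{(N)})\to c(s)=2$.
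\end{proof}

\section{Squares}

Averaging over signs, as in the last proof, is a standard way to exploit admissibility. For unitaries it leaves behind terms that are linear in the squares $U^2:=(U_1^2,\dots,U_d^2)$. Since $U^2$ is again a unitary tuple, these terms can be controlled by a dilation constant. Note that $c(U^2)\ge\|U^2\|=1$.

\begin{lemma}\label{lem:squares}
Let $U\in\cB(H)^d$ be a tuple of unitaries, let $0<\beta<1/c(U^2)$, and let $a\in M_n^d$ be admissible. Put $T_i=a_i\otimes U_i$. Then for every unit vector $\xi\in\bC^n\otimes H$,
\begin{equation}\label{eq:squares}
\sum_{i=1}^d\Big((1+\beta)\|(T_i+T_i^*)\xi\|^2+(1-\beta)\|(T_i-T_i^*)\xi\|^2\Big)\le2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $z\in\bT^d$ and average $h_a(\pm z_1,\dots,\pm z_d)^2\le I$ over all signs. The result is $\sum_i(z_ia_i+\bar z_ia_i^*)^2\le I$. With $w_i=z_i^2$, this reads
\[
\sum_i\big(a_i^*a_i+a_ia_i^*+w_ia_i^2+\bar w_ia_i^{*2}\big)\le I .
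\]
The inequality holds for all $w\in\bT^d$, and by convexity for all $w\in\overline{\bD}^d$. By the choice of $\beta$, there is a UCP map $C(\overline{\bD}^d)\to\cB(H)$ with $w_i\mapsto\beta U_i^2$. Applying it entrywise, and using that $U_i$ is unitary, we get
\[
\sum_i\big(T_i^*T_i+T_iT_i^*+\beta T_i^2+\beta T_i^{*2}\big)\le I .
\]
The left side of \eqref{eq:squares} is twice the quadratic form of this sum at $\xi$.
\end{proof}

\begin{theorem}\label{thm:squares}
Every $d$-tuple $U$ of unitaries satisfies
\begin{equation}\label{eq:recursion}
c(U)^2\le\frac{2d}{1+1/c(U^2)} .
\end{equation}
Consequently $C_d(C_d+1)\le2d$, that is, $C_d\le\frac12\big(\sqrt{8d+1}-1\big)$.
\end{theorem}

\begin{proof}
In the notation of Lemma \ref{lem:squares},
\[
\|h_a(U)\xi\|^2\le d\sum_i\|(T_i+T_i^*)\xi\|^2\le\frac{2d}{1+\beta}.
\]
Using \eqref{eq:dual} and letting $\beta\to1/c(U^2)$, we obtain \eqref{eq:recursion}. Every tuple of contractions is a compression of a tuple of unitaries, so $C_d$ is the supremum of $c(U)$ over unitary tuples. Since $c(U^2)\le C_d$, it follows that $C_d^2\le2dC_d/(C_d+1)$.
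\end{proof}

If the squares commute, then \eqref{eq:recursion} gives $c(U)\le\sqrt d$. This value is attained by suitable anticommuting self-adjoint unitaries \cite{PSS}, so equality can occur in \eqref{eq:recursion} for every $d$.

Freeness also survives squaring. To exploit this, we combine Lemma \ref{lem:squares} with the splitting of $\ell^2(\bF_2)$ according to the first letter of a word, a device used by Haagerup and Pisier \cite{HP}.

\begin{theorem}\label{thm:pair}
We have $H_2^3+H_2^2\le3H_2+1$. In particular, $H_2<1.482$.
\end{theorem}

\begin{proof}
The elements $g_1^2,g_2^2$ freely generate a subgroup of $\bF_2$. Hence $\lambda^2$ is unitarily equivalent to a multiple of $\lambda$, and $c(\lambda^2)=H_2$. Apply Lemma \ref{lem:squares} with $U=\lambda$ and $0<\beta<1/H_2$, and write
\[
x_i=(T_i+T_i^*)\xi,\qquad y_i=(T_i-T_i^*)\xi .
\]

Let $P_i^\pm$ be the projection of $\bC^n\otimes\ell^2(\bF_2)$ onto the functions supported on reduced words that begin with $g_i^{\pm1}$. Put $P_i=P_i^++P_i^-$ and $D_i=P_i^+-P_i^-$. The reduced form of $g_iw$ begins with $g_i$ exactly when $w$ does not begin with $g_i^{-1}$. Thus $T_i=P_i^+T_i+T_iP_i^-$, and so
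\[
\langle x_i,\xi\rangle=2\re\langle T_i\xi,P_i^+\xi\rangle+2\re\langle T_i^*\xi,P_i^-\xi\rangle
=\re\langle x_i,P_i\xi\rangle+\re\langle y_i,D_i\xi\rangle .
\]
Average the two ends of this identity with weights $\frac{1+\beta}2$ and $\frac{1-\beta}2$. This gives
\[
\langle x_i,\xi\rangle=\re\Big\langle x_i,\,P_i\xi+\frac{1+\beta}2(I-P_i)\xi\Big\rangle+\re\Big\langle y_i,\,\frac{1-\beta}2D_i\xi\Big\rangle .
\]

Let $\rho=\|P_1\xi\|^2+\|P_2\xi\|^2$. Then $\rho\le1$, and $\|D_i\xi\|=\|P_i\xi\|$. We sum over $i=1,2$ and apply the Cauchy--Schwarz inequality with the weights of \eqref{eq:squares}:
\begin{align*}
\langle h_a(\lambda)\xi,\xi\rangle^2
&\le2\Big(\frac\rho{1+\beta}+\frac{(1+\beta)(2-\rho)}4+\frac{(1-\beta)\rho}4\Big)\\
&=1+\beta+\rho\Big(\frac2{1+\beta}-\beta\Big)\le1+\frac2{1+\beta}.
\end{align*}
By \eqref{eq:dual}, letting $\beta\to1/H_2$ yields $H_2^2\le1+2H_2/(H_2+1)$, which is the stated inequality. Finally, $t^3+t^2-3t-1$ is increasing for $t\ge1$ and positive at $t=1.482$.
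\end{proof}

The inequalities $\sqrt2\le H_2\le L_2\le C_2$ follow from \eqref{eq:free}, \eqref{eq:liminf} and Theorem \ref{thm:main}, so Theorem \ref{thm:bounds} is proved.

The projections $P_i^\pm$ do not belong to $M_n\otimes L(\bF_2)$, and the duality \eqref{eq:dual} does not apply to $L_2$. Theorem \ref{thm:pair} therefore gives no upper bound for random pairs. By Theorem \ref{thm:limit}, what remains of the hypothesis of \cite{GSS} is equivalent to the following question, in which no randomness appears.

\begin{question}
For every $c>\sqrt2$, is there a UCP map $C(\overline{\bD}^2)\to C_r^*(\bF_2)$ that sends $(z_1,z_2)$ to $(\lambda_1/c,\lambda_2/c)$?
\end{question}

\end{document}
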